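\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tod}{\stackrel{\mathcal D}{\to}}

\title{A short proof of the asymptotic normality of kernel estimators of the long run covariance of functional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Berkes, Horv\'ath and Rice that kernel estimators of the long run covariance of a weakly dependent functional Bernoulli shift are asymptotically normal in $L^2$. A resampling inequality shows that the standardized estimator is close to a quadratic form, with zero diagonal, in independent and identically distributed random functions. Lyapunov's theorem then applies. Four moments suffice for every bandwidth $h\to\infty$ that is of smaller order than the sample size.

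\medskip\noindent
{\it Keywords:} functional time series, long run covariance operator, normal approximation, Efron--Stein inequality, quadratic forms
\end{abstract}

\section{Introduction}\label{intro}

Inference about the mean of a stationary time series usually requires an estimate of its long run covariance. This remains so when each observation is a curve. The long run covariance is then a function of two variables, and its eigenfunctions also serve for dimension reduction.

Let $X_i(t)$, $0\le t\le1$, $i\in\mathbb Z$, be a stationary sequence of random functions. Its long run covariance kernel is
$$
C(t,s)=\sum_{\ell=-\infty}^\infty\gamma_\ell(t,s),\qquad \gamma_\ell(t,s)=\mathrm{cov}(X_0(t),X_\ell(s)).
$$
Given a weight function $K$ and a bandwidth $h$, the kernel estimator of $C$ is
\begin{equation}\label{est}
\hat C_N(t,s)=\frac1N\sum_{i,j=1}^NK\Big(\frac{j-i}{h}\Big)\big(X_i(t)-\bar X_N(t)\big)\big(X_j(s)-\bar X_N(s)\big),
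\end{equation}
where $\bar X_N$ is the mean of $X_1,\dots,X_N$. Collecting the terms with $j-i=\ell$ gives the familiar weighted sum of sample autocovariances. Horv\'ath et al (2013) proved that $\hat C_N$ is consistent.

For scalar Bernoulli shifts, the asymptotic normality of such estimators is due to Shao and Wu (2007) and Liu and Wu (2010). Panaretos and Tavakoli (2013) treated functional data under cumulant conditions. Berkes et al (2016) proved asymptotic normality of $\hat C_N$ for functional Bernoulli shifts. Their proof estimates sums of fourth order cumulants, passes to $m$--dependent and then to finite dimensional processes, and removes both approximations by further limits. It needs either eight moments or a restriction on $h$.

The closest later work that we know is van Delft (2020), which follows the strategy of Liu and Wu (2010). There the process is made $m$--dependent, the quadratic form is approximated by a martingale, a limit theorem is proved for this martingale, and finally $m\to\infty$. Her theorem needs only four moments. It also covers nonzero frequencies, operator valued weights and a weaker dependence condition, which we do not consider.

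Our contribution is a simpler proof of the theorem of Berkes et al (2016). Since $K((j-i)/h)$ varies slowly, it can be made constant on blocks much shorter than $h$, and it can be set to zero on the diagonal blocks. The estimator then depends only on block sums, and these are nearly independent. One variance bound justifies both replacements. What remains is an off-diagonal quadratic form in iid functions, whose covariance can be written down exactly. No cumulants are estimated, there is no $m$--dependent process to be removed by a second limit, and the only central limit theorem used is Lyapunov's, for independent real variables.

The tools themselves are known. Lemma \ref{l-es} is the inequality of Efron and Stein (1981) together with a fourth moment version, which rests on a martingale inequality of the type in Pinelis (1994). The coefficients in Lemma \ref{l-forms} are the physical dependence measures of Wu (2005). Bounds of that kind for quadratic forms, and the splitting used to prove them, go back to Liu and Wu (2010); see also Xiao and Wu (2012) and van Delft (2020). Conditioning on nearby innovations is a standard device, and so is Bernstein's grouping into long blocks, which Berkes et al (2016) also use. We have not seen the reduction to iid block sums used for this problem.

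Section \ref{main} lists the assumptions and states the theorem. Section \ref{proofs} proves it.

\section{Assumptions and main result}\label{main}

We write $\|\cdot\|$ for the norm of $L^2([0,1])$ or $L^2([0,1]^2)$, and $\|Y\|_r=(E\|Y\|^r)^{1/r}$ for a random function $Y$. We assume that
\begin{equation}\label{a-shift}
X_j=g(\epsilon_j,\epsilon_{j-1},\dots),
\end{equation}
where the $\epsilon_j$ are iid in a measurable space $\mathcal S$ and $g:\mathcal S^\infty\to L^2([0,1])$ is measurable. Let $\{\epsilon_j^*\}$ be an independent copy of $\{\epsilon_j\}$, and put $X_{0,m}=g(\epsilon_0,\dots,\epsilon_{1-m},\epsilon^*_{-m},\epsilon^*_{-m-1},\dots)$. The dependence condition is the $L^4$--$m$--approximability of H\"ormann and Kokoszka (2010):
\begin{equation}\label{a-dep}
\|X_0\|_4<\infty\quad\mbox{and}\quad\sum_{m=1}^\infty c_m<\infty,\quad\mbox{where } c_m=\|X_0-X_{0,m}\|_4 .
\end{equation}
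For the weight function and the bandwidth we require that, for some $c>0$,
\begin{equation}\label{a-K}
K\mbox{ is symmetric, is Lipschitz on }[-c,c],\mbox{ and vanishes outside }[-c,c],
\end{equation}
\begin{equation}\label{a-h}
h=h(N)\to\infty\quad\mbox{and}\quad h/N\to0\quad\mbox{as }N\to\infty.
\end{equation}
Jumps of $K$ at $\pm c$ are allowed. Let $Z_N=\hat C_N-E\hat C_N$.

\begin{theorem}\label{thm}
If \eqref{a-shift}--\eqref{a-h} hold, then $(N/h)^{1/2}Z_N\tod\Gamma$ in $L^2([0,1]^2)$, where $\Gamma$ is a centered Gaussian process with covariance $E\Gamma(t,s)\Gamma(t',s')=L(t,s,t',s')$,
\begin{equation}\label{L}
L(t,s,t',s')=\big[C(t,t')C(s,s')+C(t,s')C(s,t')\big]\int_{-c}^cK^2(z)\,dz .
\end{equation}
Moreover, the original probability space carries processes $\Gamma_N$, each distributed as $\Gamma$, such that
\begin{equation}\label{coupling}
\|(N/h)^{1/2}Z_N-\Gamma_N\|\stackrel{P}{\to}0 .
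\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm} contains Theorems 2.1 and 2.2 of Berkes et al (2016); our numbering follows their arXiv version. Their conditions (2.3) and (2.4) imply \eqref{a-dep}. We do not need $4+\delta$ moments with $h=o(N^{\delta/(4+2\delta)})$, nor the alternative of eight moments.
\end{remark}

\begin{remark}
Formula \eqref{L} corrects a misprint. Equation (2.10) of Berkes et al (2016) has $C(t,s)C(t',s')$ in place of $C(t,s')C(s,t')$. Since $Z_N(t,s)=Z_N(s,t)$, the limiting covariance must be unchanged when $t$ and $s$ are swapped. The printed kernel has this property only if $C$ has rank at most one, and then the two formulas coincide. The product in \eqref{L} is the one that arises from the term $q_{2,N}$ in the proof of their Lemma 4.5, and it agrees with van Delft (2020). Likewise, we read the second $\bar X_N(t)$ in their definition of the sample autocovariances as $\bar X_N(s)$.
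\end{remark}

\section{Proof of Theorem \ref{thm}}\label{proofs}

The proof has three steps. Subsection \ref{s-mom} gives moment bounds for linear and quadratic forms. Subsection \ref{s-block} uses them to replace $Z_N$ by a quadratic form in iid functions, and Subsection \ref{s-clt} shows that this form is asymptotically normal. The steps are put together in Subsection \ref{s-end}.

We write $(x\otimes y)(t,s)=x(t)y(s)$, so that $\|x\otimes y\|=\|x\|\,\|y\|$. For a finite real vector or matrix $A$, $|A|$ is the square root of the sum of its squared entries. Constants in $O(\cdot)$ do not depend on $N$.

\subsection{Moment inequalities}\label{s-mom}

Let $\zeta_k$, $k\in\mathbb Z$, be any iid sequence, and let $\{\zeta_k'\}$ be an independent copy. If $F$ is a function of $\{\zeta_k\}$, then $F^{(k)}$ denotes the same function with the single argument $\zeta_k$ replaced by $\zeta_k'$.

\begin{lemma}\label{l-es}
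If $F$ takes values in a separable Hilbert space, $r\in\{2,4\}$ and $\|F\|_r<\infty$, then
$$
\|F-EF\|_r\le2\Big(\sum_k\|F-F^{(k)}\|_r^2\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $\mathcal F_k=\sigma(\zeta_j,\,j\le k)$ and
$$
D_k=E[F|\mathcal F_k]-E[F|\mathcal F_{k-1}]=E[F-F^{(k)}|\mathcal F_k].
$$
By Jensen's inequality, $\|D_k\|_r\le\|F-F^{(k)}\|_r$. By martingale convergence and the zero--one law, $F-EF=\sum_kD_k$ in $L^r$. So it is enough to show that $\|\sum D_k\|_r^2\le4\sum\|D_k\|_r^2$ for finite sums.

For $r=2$ this follows from orthogonality. For $r=4$, suppose that $E[V|U]=0$, and put $u=\|U\|_4$, $v=\|V\|_4$. Expand $(\|U\|^2+2\langle U,V\rangle+\|V\|^2)^2$. The term $4\|U\|^2\langle U,V\rangle$ has mean zero, so H\"older's inequality gives
$$
\|U+V\|_4^4\le u^4+6u^2v^2+4uv^3+v^4\le u^4+8u^2v^2+3v^4\le(u^2+4v^2)^2 .
$$
The claim follows by induction on the number of terms.
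\end{proof}

For a centered Bernoulli shift $U_j=f(\zeta_j,\zeta_{j-1},\dots)$ in $L^2([0,1])$ with $\|U_0\|_4<\infty$, let
$$
\theta_j(U)=\|U_j-U_j^{(0)}\|_4,\qquad\Theta(U)=\sum_j\theta_j(U).
$$
Thus $\theta_j(U)=0$ for $j<0$, and $\|U_j-U_j^{(k)}\|_4=\theta_{j-k}(U)$. For two such shifts of the same sequence $\{\zeta_k\}$ and a finite matrix $A=(a_{ij})$, let
$$
Q_A(U,V)=\sum_{i,j}a_{ij}\big(U_i\otimes V_j-E[U_i\otimes V_j]\big),\qquad Q_A(U)=Q_A(U,U).
$$

\begin{lemma}\label{l-forms}
If $\Theta(U)$ and $\Theta(V)$ are finite, then for every finite vector $a$ and finite matrix $A$,
\begin{align}
\Big\|\sum_ja_jU_j\Big\|_4&\le2\,|a|\,\Theta(U),\label{lin}\\
\|Q_A(U,V)\|_2&\le8\,|A|\,\Theta(U)\Theta(V).\label{quad}
\end{align}
\end{lemma}

\begin{proof}
If $F=\sum_ja_jU_j$, then $\|F-F^{(k)}\|_4\le\sum_j|a_j|\theta_{j-k}(U)$. By Young's convolution inequality, this sequence in $k$ has $\ell^2$ norm at most $|a|\Theta(U)$. Lemma \ref{l-es} gives \eqref{lin}.

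If $F=Q_A(U,V)$, then
$$
F-F^{(k)}=\sum_i(U_i-U_i^{(k)})\otimes\Big(\sum_ja_{ij}V_j\Big)+\sum_j\Big(\sum_ia_{ij}U_i^{(k)}\Big)\otimes(V_j-V_j^{(k)}).
$$
Let $\alpha_i$ and $\beta_j$ be the Euclidean norms of row $i$ and column $j$ of $A$, so that $|\alpha|=|\beta|=|A|$. The Cauchy--Schwarz inequality and \eqref{lin} yield
$$
\|F-F^{(k)}\|_2\le2\Theta(V)\sum_i\alpha_i\theta_{i-k}(U)+2\Theta(U)\sum_j\beta_j\theta_{j-k}(V).
$$
By Young's inequality, the right side has $\ell^2$ norm at most $4|A|\Theta(U)\Theta(V)$. Lemma \ref{l-es} gives \eqref{quad}.
\end{proof}

\subsection{Approximation with independent blocks}\label{s-block}

Adding a fixed function to every $X_j$ changes neither $\hat C_N$ nor the $c_m$, so we assume that $EX_0=0$. Put $c_0=\|X_0\|_4$ and $\kappa=\sum_{m\ge0}c_m$. Let $X_j^{[m]}=E[X_j|\epsilon_j,\dots,\epsilon_{j-m+1}]$ for $m\geq1$, and $X_j^{[0]}=0$. For $m\ge1$, the difference $X_0-X_0^{[m]}$ is the conditional expectation of $X_0-X_{0,m}$ given $\{\epsilon_i\}$. Hence
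\begin{equation}\label{cond}
\|X_j-X_j^{[m]}\|_4\le c_m\quad\mbox{for all } j\in\mathbb Z,\ m\ge0 .
\end{equation}
Suppose that $X_j'$, $j\ge0$, is obtained from $X_j$ by replacing some of the $\epsilon_i$, $i\le0$, with independent copies. This does not affect $X_j^{[j]}$, so \eqref{cond} gives
\begin{equation}\label{resample}
\|X_j-X_j'\|_4\le2c_j .
\end{equation}
In particular, $\Theta(X)\le2\kappa$ with respect to the innovations $\epsilon_k$.

Let $A$ be the $N\times N$ matrix with entries $a_{ij}=K((j-i)/h)$, and let $J$ be the $N\times N$ matrix whose entries all equal $1/N$. By \eqref{est},
\begin{equation}\label{ZQ}
(N/h)^{1/2}Z_N=(Nh)^{-1/2}Q_{\hat A}(X),\quad\mbox{where }\hat A=(I-J)A(I-J).
\end{equation}
We now simplify this matrix. Take $p=\lceil h^{1/2}\rceil$, $q=\lceil(Nh)^{1/2}/p\rceil$, $M=pq$ and $n=\lfloor N/M\rfloor$. Then
\begin{equation}\label{scales}
p\to\infty,\qquad p/h\to0,\qquad h/M\to0,\qquad M/N\to0 .
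\end{equation}
The sets $\Delta_k=\{(k-1)p+1,\dots,kp\}$, $k\in\mathbb Z$, are called {\it blocks}. Divide $\Delta_1,\dots,\Delta_{nq}$ into $n$ {\it groups} of $q$ consecutive blocks. Define the $N\times N$ matrix $B$ by
$$
b_{ij}=K\Big(\frac{(l-k)p}{h}\Big)\quad\mbox{if } i\in\Delta_k,\ j\in\Delta_l,\mbox{ and }\Delta_k,\Delta_l\mbox{ are distinct blocks of one group,}
$$
and $b_{ij}=0$ otherwise.

\begin{lemma}\label{l-matrix}
If \eqref{a-K} and \eqref{a-h} hold, then $|\hat A-B|^2=o(Nh)$ and $|B|^2/(Nh)\to\int_{-c}^c K^2(z)\,dz$.
\end{lemma}

\begin{proof}
We have $A-\hat A=JA+(I-J)AJ$, where $A$ is symmetric and $I-J$ is an orthogonal projection. Each entry of $AJ$ is $O(h/N)$. Hence $|A-\hat A|^2\le4|AJ|^2=O(h^2)=o(Nh)$.

Next we compare $A$ with $B$. If $i\in\Delta_k$ and $j\in\Delta_l$, then $j-i$ and $(l-k)p$ differ by less than $p$. So both matrices vanish outside the band $|j-i|<ch+p$, which contains $O(Nh)$ pairs $(i,j)$. Call a pair in this band exceptional in either of the following cases.
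\begin{itemize}
\item[(a)] $|j-i|<p$ or $|j-i|>ch-p$. There are $O(Np)$ such pairs.
\item[(b)] No group contains both $i$ and $j$. Then $i>nM$, or $i$ is within $ch+p$ of one of $M,2M,\dots,nM$. There are $O(Mh+nh^2)$ such pairs.
\end{itemize}
By \eqref{scales}, the number of exceptional pairs is $o(Nh)$, and their entries are bounded. For any other pair in the band, $i$ and $j$ lie in distinct blocks of one group, and both arguments of $K$ lie in $[-c,c]$. Then $|a_{ij}-b_{ij}|=O(p/h)=o(1)$, uniformly. Thus $|A-B|^2=o(Nh)$, and the first claim follows.

The second claim now follows from the convergence of Riemann sums:
$$
\frac{|A|^2}{Nh}=\frac1h\sum_{|\ell|\le ch}\Big(1-\frac{|\ell|}N\Big)K^2\Big(\frac\ell h\Big)\to\int_{-c}^c K^2(z)\,dz.\qedhere
$$
\end{proof}

Since $B$ is constant on pairs of blocks, $Q_B(X)$ depends only on block sums. Put
$$
\zeta_k=(\epsilon_j)_{j\in\Delta_k},\qquad S_k=p^{-1/2}\sum_{j\in\Delta_k}X_j,\qquad T_k=E[S_k|\zeta_k].
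$$
Both $S$ and $T$ are centered Bernoulli shifts of the iid sequence $\{\zeta_k\}$, and $\Theta$ will be computed for them with respect to this sequence. The $T_k$ are iid. We have
\begin{equation}\label{BW}
(Nh)^{-1/2}Q_B(X)=Q_W(S),
\end{equation}
where, for $1\le k,l\le nq$, the entry $w_{kl}$ of $W$ is $p(Nh)^{-1/2}$ times the common value of $b_{ij}$ on $\Delta_k\times\Delta_l$. The matrix $W$ is symmetric with zero diagonal, and it is the direct sum of $n$ identical $q\times q$ matrices. By Lemma \ref{l-matrix},
\begin{equation}\label{Wnorm}
|W|^2=|B|^2/(Nh)\to\int_{-c}^cK^2(z)\,dz .
\end{equation}

\begin{lemma}\label{l-approx}
If \eqref{a-shift}--\eqref{a-h} hold, then
\begin{equation}\label{ST}
\|T_k\|_4\le\|S_k\|_4\le4\kappa,\qquad\|S_k-T_k\|_4\le\kappa p^{-1/2},
\end{equation}
and $\|(N/h)^{1/2}Z_N-Q_W(T)\|_2\to0$.
\end{lemma}

\begin{proof}
The first part of \eqref{ST} follows from Jensen's inequality and \eqref{lin}. For $1\le j\le p$ we have $E[X_j|\zeta_1]=X_j^{[j]}$, so \eqref{cond} gives $\|S_1-T_1\|_4\le p^{-1/2}(c_1+\dots+c_p)$. This proves the second part.

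It follows that $\theta_0(S-T)\le2\kappa p^{-1/2}$. For $k\ge1$, resampling $\zeta_0$ leaves $T_k$ unchanged, so \eqref{resample} gives $\theta_k(S-T)\le2p^{-1/2}\sum_{j\in\Delta_k}c_j$. Summing over $k\ge0$, we get
$$
\Theta(S-T)\le4\kappa p^{-1/2}.
$$
Also $\Theta(T)=\theta_0(T)\le8\kappa$, and hence $\Theta(S)\le12\kappa$. By \eqref{ZQ} and \eqref{BW},
$$
(N/h)^{1/2}Z_N-Q_W(T)=(Nh)^{-1/2}Q_{\hat A-B}(X)+Q_W(S-T,S)+Q_W(T,S-T).
$$
Apply \eqref{quad} to each term. The first has $\|\cdot\|_2$ norm $o(1)$ by Lemma \ref{l-matrix}, and the other two have norm $O(p^{-1/2})$ by \eqref{Wnorm}.
\end{proof}

\subsection{Normal approximation for independent blocks}\label{s-clt}

We identify kernels with their integral operators, and write $\|\cdot\|_{\tr}$ for the trace norm. Since $\|x\otimes y\|_{\tr}=\|x\|\,\|y\|$, any two random functions satisfy
\begin{equation}\label{trace}
\|E[U\otimes V]\|_{\tr}\le\|U\|_2\|V\|_2 .
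\end{equation}

\begin{lemma}\label{l-clt}
If \eqref{a-shift}--\eqref{a-h} hold, then $Q_W(T)\tod\Gamma$ in $L^2([0,1]^2)$.
\end{lemma}

\begin{proof}
{\it Covariance.} Because $W$ is symmetric with zero diagonal,
$$
Q_W(T)=\sum_{k<l}w_{kl}(T_k\otimes T_l+T_l\otimes T_k).
$$
The summands are centered. They are also uncorrelated, since in two distinct pairs $k<l$ and $k'<l'$ some index occurs only once. With $C_p=E[T_1\otimes T_1]$, the covariance kernel of $Q_W(T)$ is therefore
$$
L_N(t,s,t',s')=|W|^2\big[C_p(t,t')C_p(s,s')+C_p(t,s')C_p(s,t')\big].
$$

For $\ell\ge0$, $X_\ell^{[\ell]}$ is centered and independent of $X_0$, so $\gamma_\ell=E[X_0\otimes(X_\ell-X_\ell^{[\ell]})]$. By \eqref{cond} and \eqref{trace}, $\|\gamma_{-\ell}\|_{\tr}=\|\gamma_\ell\|_{\tr}\le c_0c_\ell$. Thus the series defining $C$ converges absolutely in trace norm, and in this norm
$$
E[S_1\otimes S_1]=\sum_{|\ell|<p}(1-|\ell|/p)\gamma_\ell\to C .
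$$
By \eqref{ST} and \eqref{trace}, $\|E[S_1\otimes S_1]-C_p\|_{\tr}\le8\kappa^2p^{-1/2}$. Hence $\|C_p-C\|_{\tr}\to0$.

As an operator on $L^2([0,1]^2)$, the first product in $L_N$ is the tensor square of $C_p$. The second is this square composed with the isometry $f(t,s)\mapsto f(s,t)$. The trace norm is multiplicative under tensor products, so \eqref{Wnorm} gives
\begin{equation}\label{LN}
\|L_N-L\|_{\tr}\to0 .
\end{equation}
In particular, $L$ is nonnegative and of trace class, so $\Gamma$ exists.

\smallskip
{\it Lyapunov's condition.} Each group contributes one term to $Q_W(T)=\xi_1+\dots+\xi_n$. These terms are iid and centered, with $\xi_1=\sum_{k,l=1}^qw_{kl}T_k\otimes T_l$. For $1\le k\le q$,
$$
\xi_1-\xi_1^{(k)}=(T_k-T_k^{(k)})\otimes Y_k+Y_k\otimes(T_k-T_k^{(k)}),\qquad Y_k=\sum_{l=1}^qw_{kl}T_l,
$$
and $\xi_1^{(k)}=\xi_1$ for all other $k$. Since $w_{kk}=0$, the two factors in each product are independent; this is why four moments are enough. By \eqref{ST} and \eqref{lin},
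$$
\|\xi_1-\xi_1^{(k)}\|_4\le4\|T_k\|_4\|Y_k\|_4\le256\kappa^2\Big(\sum_{l=1}^qw_{kl}^2\Big)^{1/2}.
$$
We have $\sum_{k,l=1}^qw_{kl}^2=|W|^2/n$, so Lemma \ref{l-es} gives $\|\xi_1\|_4=O(n^{-1/2})$. Therefore
\begin{equation}\label{lyap}
\sum_{i=1}^nE\|\xi_i\|^4=O(1/n)\to0 .
\end{equation}

\smallskip
{\it Convergence.} Let $f\in L^2([0,1]^2)$. By \eqref{LN}, \eqref{lyap} and Lyapunov's theorem, $\langle Q_W(T),f\rangle\tod\langle\Gamma,f\rangle$. (If the limiting variance is zero, use Chebyshev's inequality.) Let $\Pi_d$ be the projection onto the span of the first $d$ elements of an orthonormal basis. The Cram\'er--Wold device gives $\Pi_dQ_W(T)\tod\Pi_d\Gamma$, and by \eqref{LN},
$$
E\|(I-\Pi_d)Q_W(T)\|^2=\tr\big((I-\Pi_d)L_N\big)\to\tr\big((I-\Pi_d)L\big)=E\|(I-\Pi_d)\Gamma\|^2 .
$$
The right side tends to zero as $d\to\infty$. Hence $E\varphi(Q_W(T))\to E\varphi(\Gamma)$ for every bounded Lipschitz function $\varphi$, which proves the lemma.
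\end{proof}

\subsection{Completion of the proof}\label{s-end}

Lemmas \ref{l-approx} and \ref{l-clt} show that $V_N=(N/h)^{1/2}Z_N\tod\Gamma$. It remains to restate this in the form \eqref{coupling}.

By Skorokhod's representation theorem, some probability space carries copies $V_N'$ of $V_N$ and $\Gamma'$ of $\Gamma$ with $\|V_N'-\Gamma'\|\to0$ almost surely. Let $\vartheta_N$ be uniform on $[0,1]$ and independent of $V_N$. Since $L^2([0,1]^2)$ is a Polish space, the transfer theorem (Kallenberg (2002), Theorem 6.10) provides a measurable map $f_N$ such that $(V_N,f_N(V_N,\vartheta_N))$ has the same law as $(V_N',\Gamma')$. Then $\Gamma_N=f_N(V_N,\vartheta_N)$ satisfies \eqref{coupling}.

We find $\vartheta_N$ on the original space as follows. Suppose that $0<P(\epsilon_0\in G)<1$ for some measurable $G\subset\mathcal S$. Then $\eta_N=\sum_{j\ge1}2^{-j}{\bf 1}\{\epsilon_{N+j}\in G\}$ is independent of $V_N$ and has a continuous distribution function $H$, so we may take $\vartheta_N=H(\eta_N)$. If there is no such $G$, then the $X_j$ are almost surely constant, $Z_N=0$ and $C=0$, and we take $\Gamma_N=0$. \qed

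\end{document}
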